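\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\def\a{\alpha}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\La{\Lambda}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal decay for nonlinear wave equations\\ in time dependent inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

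\begin{abstract}
We prove small data global existence for quasilinear wave systems with null condition on $(\R^{3+1},g)$, where $g$ differs from the Minkowski metric by $O(|x|^{-1-\si})$, $\si>0$. The metric may be large and may oscillate for all time. The only dynamical hypothesis is one integrated local energy estimate, in a compact region and without commutation. The solution decays like $\jb{t+r}^{-1}\jb{t-r}^{-\min(\si,1)}$ and its energy flux like $\tau^{-1-2\min(\si,1)}$. These rates are optimal for every $\si>0$.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of $\R^n$-valued solutions of
\begin{equation}\label{EQ}
\begin{cases}
\Box_g\phi+\ga^{\mu\nu}(t,x,\phi,\pa\phi)\pa_\mu\pa_\nu\phi=F(t,x,\phi,\pa\phi),\\
\phi(0,x)=\ep\phi_0(x),\quad \pa_t\phi(0,x)=\ep\phi_1(x),
\end{cases}
\end{equation}
where $g$ is a given Lorentzian metric on $[0,\infty)\times\R^3$ and $\phi_0,\phi_1\in C_0^\infty(\R^3)$. The coefficients $\ga^{\mu\nu}=\ga^{\nu\mu}$ are scalar. With $y=(\phi,\pa\phi)$, we assume
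\begin{equation}\label{taylor}
\ga^{\mu\nu}=C^{\mu\nu\kappa}_p(t,x)\pa_\kappa\phi^p+O(|y|^2),\qquad
F=A^{\mu\nu}_{pq}(t,x)\pa_\mu\phi^p\pa_\nu\phi^q+O(|y|^3).
\end{equation}

\bigskip

For the Minkowski metric $m_0$, quadratic terms can cause blow up for arbitrarily small data \cite{john}. Under the null condition, Christodoulou \cite{chr} and Klainerman \cite{kl} proved global existence, and the solution is $O(\jb{t+r}^{-1}\jb{t-r}^{-1})$ by \cite{chr}. Here $r=|x|$ and $\jb{z}=(1+|z|^2)^{1/2}$. Later proofs avoid the scaling vector field $S=t\pa_t+r\pa_r$ \cite{kk}, and allow null forms with bounded variable coefficients \cite{az}.

\bigskip

Much is known on curved backgrounds which settle down. Dafermos, Holzegel, Rodnianski and Taylor \cite{dhrt} treat quasilinear equations on stationary spacetimes, and Hintz \cite{hintz} treats spacetimes converging to Kerr. Luk and Oh \cite{lo} compute late time tails on ultimately stationary backgrounds. Looi and Tohaneanu \cite{lt} obtain global existence and the rate $\jb{t+r}^{-1}\jb{t-r}^{-1}$ for semilinear equations on nonstationary backgrounds. They assume that the coefficients remain bounded under $S$, and that local energy decay holds after any number of commutations with translations, rotations and $S$. In particular $t\pa_tg$ is bounded for bounded $x$. For linear waves, Oliver \cite{oliver} allows slower decay of $\pa_tg$.

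\bigskip

Media which never settle down were first treated by Yang \cite{yang1}, using the $r^p$ method of Dafermos and Rodnianski \cite{dr}. There the equation is scalar and semilinear, $g=m_0$ outside a cylinder, and two integrated local energy estimates are assumed, one for $\phi$ and one for $\pa_t\phi$. The energy flux decays like $\tau^{-2+\a}$, and the solution like $t^{-1+\a/2}$ for bounded $x$, where $0<\a<1$. In \cite{yang2} Yang extended global existence to quasilinear equations and to metrics which are flat only asymptotically, with energy decay $\tau^{-1-\a}$ for a small $\a>0$. In that work the metric is $C^1$ close to $m_0$, or else the two estimates are again assumed.

We remove the second estimate altogether, and we determine the optimal decay rates in such media.

\bigskip

Let $u=t-r$, $v=t+r$, $\om=x/r$, $L=\pa_t+\pa_r$, $\Lb=\pa_t-\pa_r$ and $B_R=\{|x|<R\}$. We write $\nabb$ for the angular gradient, $Z$ for any of the vector fields $\pa_\mu$, $\Om_{ij}=x_i\pa_j-x_j\pa_i$, and
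\[
|f|_k=\sum_{|I|\le k}|Z^If|.
\]
We say that $f\in S^{-a}$ if $|f|_k\le C_k\jb{r}^{-a}$ for every $k$, uniformly in $t$. For a fixed $R>0$, the energy flux of \cite{yang1} is, up to normalization,
\[
E[\phi](\tau)=\int_{\{t=\tau,\ r\le R\}}|\pa\phi|^2dx+\int_{\{u=\tau-R,\ r\ge R\}}\left(|L\phi|^2+|\nabb\phi|^2\right)r^2dvd\om .
\]

Fix $0<\si\le1$. Metrics which decay faster are covered by the case $\si=1$. We make two assumptions on $g$.
\begin{itemize}
\item[$\mathcal A1$:] \textsl{$g_{\mu\nu}-(m_0)_{\mu\nu}\in S^{-1-\si}$, and for some $\lambda>0$ we have $(g_{ij})_{1\le i,j\le3}\ge\lambda$ and $\det g\le-\lambda$.}
\item[$\mathcal A2$:] \textsl{For each $R$ there is $C_R$ such that, if $\phi$ has zero Cauchy data and $\Box_g\phi\in C_0^\infty((0,\infty)\times B_R)$, then}
\begin{equation}\label{A2}
\int_0^\infty\!\!\int_{B_R}|\pa\phi|^2+|\phi|^2\,dxdt\le C_R\int_0^\infty\!\!\int_{B_R}|\Box_g\phi|^2dxdt .
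\end{equation}
\end{itemize}
The functions $\ga^{\mu\nu}$, $F$ are smooth, and all their derivatives $Z^I\pa_y^J$ are bounded for $|y|\le1$. Let $\tilde u=t-\jb{x}$ and $\xi_\mu=\pa_\mu\tilde u$. Our null condition is
\begin{equation}\label{null}
A^{\mu\nu}_{pq}\xi_\mu\xi_\nu\in S^{-\si},\qquad C_p^{\mu\nu\kappa}\xi_\mu\xi_\nu\xi_\kappa\in S^{-\si}.
\end{equation}
Since $m_0^{\mu\nu}\xi_\mu\xi_\nu=-\jb{r}^{-2}$, it holds for the classical null forms, also with coefficients in $S^0$, and for $g^{\mu\nu}\pa_\mu\phi^p\pa_\nu\phi^q$.

\begin{thm}\label{main}
Assume $\mathcal A1$, $\mathcal A2$, \eqref{taylor} and \eqref{null}. For any $\phi_0,\phi_1\in C_0^\infty$ and $k\ge0$ there are $\ep_0,C>0$ such that for $0<\ep<\ep_0$ the problem \eqref{EQ} has a unique global smooth solution, which satisfies
\begin{itemize}
\item[(1)] Energy decay
\[
E[Z^I\phi](\tau)\le C\ep^2(1+\tau)^{-1-2\si},\qquad |I|\le k .
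\]
\item[(2)] Pointwise decay
\[
|\phi|_k\le C\ep\,\jb{t+r}^{-1}\jb{t-r}^{-\si},\qquad |\pa\phi|_k\le C\ep\,\jb{r}^{-1}\jb{t-r}^{-1-\si}.
\]
\end{itemize}
\end{thm}

\begin{remark}\label{rem1}
Suppose $g=m_0$ for $r\ge R/2$. Then the proof needs \eqref{A2} only for this $R$, and that is a special case of the first of the two estimates assumed in \cite{yang1}. So in the setting of \cite{yang1}, with the derivatives of $g$ uniformly bounded, the first estimate alone gives energy decay $\tau^{-3}$ and local decay $t^{-2}$, in place of $\tau^{-2+\a}$ and $t^{-1+\a/2}$. We also do not need $\pa_t$ to be timelike.
\end{remark}

\begin{remark}
Condition $\mathcal A2$ holds for small perturbations of $m_0$, see \cite{mt} or Lemma \ref{mult}. Large, slowly varying examples are studied in \cite{mst}. Under $\mathcal A1$ alone, the energy of linear waves can grow exponentially \cite{cr}.
\end{remark}

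\begin{remark}
We use more derivatives of the data than \cite{yang1}, their number depending on $\si$ and $k$. We do not treat the endpoint $\si=0$, the more slowly decaying metric components allowed in \cite{yang2}, or backgrounds where \eqref{A2} holds only with a loss of derivatives.
\end{remark}

The exponents cannot be improved.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] For each $0<\si\le1$ there are a time periodic metric satisfying $\mathcal A1$, $\mathcal A2$, and a solution of $\Box_g\phi=0$ with data in $C_0^\infty$, for which each of the three estimates of Theorem \ref{main}, with $k=0$, fails if $\si$ is replaced by a larger number.
\item[(b)] For $g=m_0$ and $\Box\phi=-\phi^3$, there are data in $C_0^\infty$ such that for all small $\ep$ each of the three estimates fails if $\si$ is replaced by a number larger than $1$.
\end{itemize}
\end{thm}

The tail in (b) is known \cite{sbcr}, and we include it for completeness. Part (a) exhibits an effect of the oscillation of the medium. If the metric is also regular with respect to $S$, the local decay rate is $t^{-2}$ or better for every $\si>0$ \cite{lt}. Without this regularity it can be exactly $t^{-1-\si}$.

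\bigskip

There are two difficulties. The first is that commuting with $\pa_t$ produces a large error of top order. We observe that $\mathcal A2$, tested on the Gaussian beams of Sbierski \cite{sb}, prevents the frequency of a light ray from growing. Hence $\mathcal A2$ implies its own higher order versions along rays. A positive commutator argument, in the spirit of the high frequency estimate of \cite{mst}, turns this into local energy estimates of all orders. These are stable under quasilinear perturbations. Incoming waves are controlled by a truncated multiplier of the type used in \cite{dr}.

The second difficulty is that derivatives do not improve decay. The iterations of \cite{mtt,lt}, which convert local energy decay to pointwise decay through $S$, are therefore unavailable. Instead we regard the solution operator as a matrix indexed by the strips $j\le u<j+1$. It is the inverse of a matrix with polynomial decay off the diagonal, and local energy decay bounds it on $\ell^2$. We show that it inherits the decay. This follows the idea of the lemmas of Jaffard \cite{jaffard} and Sj\"ostrand \cite{sj}. Our entries lose derivatives, so we give a direct argument with finitely many steps.

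\bigskip

Section 2 contains the basic integrated estimates, and Section 3 their higher order versions. Section 4 proves the linear decay estimate. Section 5 estimates the nonlinearity, and Section 6 proves the two theorems.

\section{Integrated Local Energy Inequality}

We write
\[
P=\sqrt{-\det g}\,\Box_g=\Box+V,\qquad \Box=-\pa_t^2+\Delta,\qquad V=\pa_\mu h^{\mu\nu}\pa_\nu ,
\]
where $h^{\mu\nu}=\sqrt{-\det g}\,g^{\mu\nu}-m_0^{\mu\nu}\in S^{-1-\si}$. By $\mathcal A1$ the slices $\{t=const\}$ are uniformly spacelike. The coordinate speed of light is at most $1+C\jb{r}^{-1-\si}$. Hence there is $C_*$ such that $u$ decreases by at most $C_*$ along any future causal curve. We fix a bound $c_*$ for the speed of light which also holds for small perturbations of $P$.

A \emph{forward function} is a smooth function which vanishes near $t=0$ and is supported in $\{u\ge-C\}$ for some $C$. Both $P$ and $\Box$ are bijections of this class. Put
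\[
\a=\si/2,\qquad |Dw|^2=|\pa w|^2+\jb{r}^{-2}|w|^2,\qquad \cE[w](t)=\int_{\R^3}|Dw(t)|^2dx,
\]
\[
\cI[w](t)=\int_0^t\!\!\int_{\R^3}\jb{r}^{-1-\a}|Dw|^2,\qquad \cD[F](t)=\int_0^t\!\!\int_{\R^3}\jb{r}^{1+\a}|F|^2 .
\]
In Sections 2--4, constants depend on $g$ only through $\si$, $\lambda$ and the bounds in $\mathcal A1$, $\mathcal A2$. They may depend on the number of derivatives, but not on time.

For $\La\ge1$ define
\[
a=a_\La=3-(1+r)^{-\a}+\La^{\a/2}\frac{r}{r+\La},\qquad b=1+(1+r)^{-\a}.
\]
Note that $a\les\min(\jb{r},\La)^{\a/2}$.

\begin{lem}\label{mult}
There are $c_0,C>0$, depending only on $\a$, with the following property. Let $w$ be a forward function, and let $\Gamma^{\mu\nu}$ be smooth and symmetric with $a|\Gamma|\le c_0$ on the support of $w$. Then
\begin{multline*}
\cE[w](t)+\cI[w](t)+\La^{\a/2-1}\int_0^t\!\!\int_{B_\La}|r^{-1}L(rw)|^2\\
\le C\int_0^t\!\!\int_{\R^3} a\Big(|\Box w+\Gamma^{\mu\nu}\pa_\mu\pa_\nu w||Dw|+\big(|\pa\Gamma|+\jb{r}^{-1}|\Gamma|\big)|Dw|^2\Big).
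\end{multline*}
\end{lem}

\begin{proof}
Let $\psi=rw$ and $Xw=r^{-1}(aL\psi+b\Lb\psi)$. From $-r\Box w=L\Lb\psi-r^{-2}\Delta_\om\psi$ we get
\begin{align*}
-2\int\Box w\,Xw\,dx&=\frac{d}{dt}\int a|L\psi|^2+b|\Lb\psi|^2+(a+b)|\nabb\psi|^2\,drd\om\\
&\quad+\int a'|L\psi|^2-b'|\Lb\psi|^2+\Big(\frac{2(a-b)}{r}-(a-b)'\Big)|\nabb\psi|^2\,drd\om .
\end{align*}
The terms at $r=0$ cancel because $a(0)=b(0)$. We have $a,b\ge1$ and
\[
-b'=\a(1+r)^{-1-\a},\qquad a'\ge\a(1+r)^{-1-\a}+\tfrac14\La^{\a/2-1}1_{\{r\le\La\}}.
\]
Since $a-b$ is concave and vanishes at $0$, the last coefficient is at least $(a-b)/r\gtrsim\jb{r}^{-1}$. Hardy's inequality $\int\varpi\psi^2r^{-2}dr\le4\int\varpi|\pa_r\psi|^2dr$ holds for every nonincreasing weight $\varpi\ge0$. This proves the lemma when $\Gamma=0$.

In general write $Xw=X^\kappa\pa_\kappa w+cw$ with $c=(a-b)/r$. The coefficients are Lipschitz, and $|X^\kappa|+\jb{r}(|\pa X^\kappa|+|c|)+\jb{r}^2|\pa c|\les a$. Therefore
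\[
\Gamma^{\mu\nu}\pa_\mu\pa_\nu w\,Xw=\pa_\mu\Big(\Gamma^{\mu\nu}\pa_\nu w\,Xw-\tfrac12X^\mu\Gamma^{\kappa\nu}\pa_\kappa w\pa_\nu w\Big)+O\Big(a\big(|\pa\Gamma|+\jb{r}^{-1}|\Gamma|\big)|Dw|^2\Big).
\]
The boundary term at time $t$ is $O(c_0\cE[w](t))$ and can be absorbed.
\end{proof}

Taking $\La=1$, we see in particular that $\mathcal A2$ holds when $\jb{r}^{1+\si}(|h|+|\pa h|)$ is small. The next lemma is the only place where $\mathcal A2$ is used directly.

\begin{lem}\label{zero}
Every forward function satisfies $\cI[\phi](t)\les\cD[P\phi](t)$.
\end{lem}

\begin{proof}
Take radial cutoffs with $\chi_1=0$ on $B_{R/4}$, $\chi_1=1$ outside $B_{R/2}$, $|\pa\chi_1|\les R^{-1}$, and $\chi_2=0$ on $B_{R/2}$, $\chi_2=1$ outside $B_{3R/4}$. Let $\tilde P=\Box+\pa_\mu\chi_1h^{\mu\nu}\pa_\nu$. For $R$ large, Lemma \ref{mult} with $\La=1$ gives
\begin{equation}\label{model}
\cI[w](t)\les\cD[\tilde Pw](t).
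\end{equation}
In the situation of Remark \ref{rem1}, take the given $R$ and $\tilde P=\Box$.

Let $\tilde\phi$ be the forward solution of $\tilde P\tilde\phi=P\phi$. Then
\[
P(\phi-\chi_2\tilde\phi)=(1-\chi_2)P\phi-[P,\chi_2]\tilde\phi
\]
is supported in $B_R$. By causality, \eqref{A2} also holds on finite intervals $[0,t]$. Together with \eqref{model} it gives $\int_0^t\int_{B_R}|D\phi|^2\les\cD[P\phi](t)$. Now apply \eqref{model} to $w=\chi_2\phi$.
\end{proof}

\section{Higher Order Energy Inequality}

Let $p=(m_0^{\mu\nu}+h^{\mu\nu})\zeta_\mu\zeta_\nu$, where $\zeta=(\zeta_0,\zeta')$, and let $H_p$ be its Hamilton vector field. On $\Sigma=\{p=0,\ \zeta\ne0\}$ we have $|\pa_{\zeta_0}p|\sim|\zeta|$. A \emph{ray} is an integral curve in $\Sigma$ of $(\pa_{\zeta_0}p)^{-1}H_p$. It is a null geodesic of $g$ parametrized by $t$, and $\zeta$ is its momentum. By $\mathcal A1$,
\begin{equation}\label{rayeq}
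|\dot\zeta|\les\jb{r}^{-1-\si}|\zeta|,\qquad |\ddot x|\les\jb{r}^{-1-\si},\qquad \dot x=-\zeta'/\zeta_0+O(r^{-1-\si})\quad(r\gg1).
\end{equation}

\begin{lem}\label{rays}
There is $R_0$ such that the following holds for $R\ge R_0$, for every ray and every $t_1\ge0$.
\begin{itemize}
\item[(i)] For $d\ge1$ we have $\int_{t_1}^\infty1_{\{r(t)\le R\}}|\zeta(t)|^ddt\le K_{R,d}|\zeta(t_1)|^d$.
\item[(ii)] If $r(t_1)>R$ and the ray later meets $\{r\le R\}$, then $|\zeta_0+\om\cdot\zeta'|\ge|\zeta|/2$ at time $t_1$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{rayeq}, $\frac{d^2}{dt^2}r^2\ge1$ when $r\ge R_0$, for $R_0$ large. In case (ii) this forces $\dot r(t_1)<0$, and the claim follows from the last formula in \eqref{rayeq}. If $t_2$ is the time of entry, then $r(t)^2\ge R^2+(t_2-t)^2/2$ on $[t_1,t_2]$, so $|\zeta(t_2)|\les|\zeta(t_1)|$. Hence in (i) we may assume $r(t_1)\le R$.

We use the main result of \cite[Part I]{sb}, with the energy defined by the unit normal to the slices. For any $t_3>t_1$ and $\delta>0$, it provides a complex solution of $\Box_gw=0$ with these properties:
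\begin{itemize}
\item its data at time $t_1$ are those of a Gaussian beam, are supported within distance $1$ of $x(t_1)$, and have the same energy as the geodesic;
\item for $t_1\le t\le t_3$, its energy within distance $1$ of $x(t)$ differs from that of the geodesic by less than $\delta$.
\end{itemize}
By $\mathcal A1$, the energy of the geodesic is uniformly comparable to $|\zeta(t)|$.

Let $\theta(t)$ vanish near $t_1$ and equal $1$ for $t\ge t_1+1$. Then $P(\theta w)$ is supported in $[t_1,t_1+1]\times B_{R+1+c_*}$. The energy and Poincar\'e inequalities give $\cD[P(\theta w)]\les_R|\zeta(t_1)|$. Apply Lemma \ref{zero} to $\theta w$, let $\delta\to0$ and then $t_3\to\infty$. Since $|\zeta(t)|\sim|\zeta(t_1)|$ on $[t_1,t_1+1]$, we obtain (i) for $d=1$.

If $r(t)\le R$, then $r\le R+c_*$ on $[t,t+1]$, and $|\zeta|$ changes there by a bounded factor. So the case $d=1$, with radius $R+c_*$, gives $|\zeta(t)|\les_R|\zeta(t_1)|$. The case of general $d$ follows.
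\end{proof}

For the rest of this section, fix $N\ge1$ and let $\ga^{\mu\nu}(t,x)$ be any smooth symmetric coefficients. Put
\begin{equation}\label{deff}
f_I=Z^IP\phi+\ga^{\mu\nu}\pa_\mu\pa_\nu Z^I\phi,\qquad f=\sum_{|I|\le N}|f_I|.
\end{equation}
We write $|\pa^j\phi|^2$ for the sum of $|\pa^I\phi|^2$ over ordered $j$-tuples $I$. The point of the next lemma is the factor $1/T$.

\begin{lem}\label{micro}
Let $R\ge R_0$. There is $K=K(R,N)$ such that for all $T\ge1$ and $\delta>0$ there are $\eta,C>0$ with the following property. Let $t_0\ge T+3$ and
\[
Q=(t_0-T-2,\,t_0+T+2)\times B_\La,\qquad \La=R+2+c_*(2T+4).
\]
If $|\ga|+|\pa\ga|\le\eta$ on $Q$, then every smooth $\phi$ satisfies
\begin{align*}
\int_{t_0}^{t_0+T}\!\!\int_{B_R}|\pa^{N+1}\phi|^2&\le\frac KT\int_Q\Big(1_{\{r\le R+2\}}|\pa^{N+1}\phi|^2+1_{\{r\ge R\}}|L\pa^N\phi|^2\Big)\\
&\quad+\delta\|\phi\|_{H^{N+1}(Q)}^2+C\int_Q\left(f^2+|\phi|^2\right).
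\end{align*}
\end{lem}

\begin{proof}
Take $\chi\in C_0^\infty((t_0-1,t_0+T+1)\times B_{R+1})$ with $0\le\chi\le1$ and $\chi=1$ on $[t_0,t_0+T]\times B_R$. Take $\theta(t)$ with $\theta=0$ for $t\le t_0-T-1$, $\theta=1$ for $t\ge t_0-1$ and $0\le\theta'\le2/T$. On $\Sigma$ define
\[
q=\operatorname{sgn}(\pa_{\zeta_0}p)\,\theta(t)\,e,\qquad e=\int_t^\infty\chi^2|\zeta|^{2N+1}dt',
\]
where the integral is taken along the ray through the given point. The function $q$ is smooth and homogeneous of degree $2N+1$, and its $(t,x)$ support is a compact subset of $Q$. Extend it off $\Sigma$ keeping these properties. Only the flow for times up to $2T+2$ is involved, so all symbol bounds are uniform in $t_0$. On $\Sigma$,
\[
H_pq=|\pa_{\zeta_0}p|\left(-\chi^2|\zeta|^{2N+1}+\theta'e\right).
\]

Let $\tilde\chi\in C_0^\infty(Q)$ equal $1$ on the supports of $q$ and $\chi$. Let $\chi_1(x)$ equal $1$ on $B_{R+1}$ and vanish outside $B_{R+2}$. Let $\chi_2(x)$ equal $1$ outside $B_{R+1}$ and vanish on $B_R$. All three take values in $[0,1]$. Lemma \ref{rays}, with radius $R+1$, shows that on $\Sigma$
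\begin{equation}\label{symb}
c\chi^2|\zeta|^{2N+2}\le-H_pq+\frac KT\tilde\chi^2\Big(\chi_1^2|\zeta|^2+\chi_2^2|\zeta_0+\om\cdot\zeta'|^2\Big)|\zeta|^{2N},
\end{equation}
with $c>0$ and $K$ independent of $T$. By homogeneity and uniform continuity, \eqref{symb} holds for all $\zeta\neq0$ after we add $\tilde\chi^2(\delta|\zeta|^{2N+2}+Cp^2|\zeta|^{2N-2})$ to its right side, where $C=C(T,\delta)$.

Let $A$ be a self-adjoint pseudodifferential operator on $\R^4$ of order $1$, with principal symbol $q|\zeta|^{-2N}$ and with kernel compactly supported in $Q\times Q$. Put $\mathcal Q=\sum_{|I|=N}(\pa^I)^*A\pa^I$. The sharp G\aa rding inequality \cite[Theorem 18.1.14]{hor3} gives, with all norms taken on $Q$,
\begin{align*}
c\|\chi\pa^{N+1}\phi\|^2&\le|([P,\mathcal Q]\phi,\phi)|+\frac KT\Big(\|\chi_1\pa^{N+1}\phi\|^2+\|\chi_2L\pa^N\phi\|^2\Big)\\
&\quad+\delta\|\phi\|^2_{H^{N+1}}+C\|\pa^{N-1}P\phi\|^2+C\|\phi\|^2_{H^{N+1/2}}.
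\end{align*}
By \eqref{deff}, $\|\pa^{N-1}P\phi\|\les\|f\|+\eta\|\phi\|_{H^{N+1}}$. Since $P$ is formally self-adjoint,
\[
|([P,\mathcal Q]\phi,\phi)|=2\Big|\sum_{|I|=N}\operatorname{Im}\big(f_I-\ga^{\mu\nu}\pa_\mu\pa_\nu w_I,\,Aw_I\big)\Big|,\qquad w_I=\pa^I\phi .
\]
The terms with $f_I$ are at most $C\|f\|\|\phi\|_{H^{N+1}}$. In the others we integrate by parts once and use the symmetry of $\ga$:
\[
2|\operatorname{Im}(\ga^{\mu\nu}\pa_\mu\pa_\nu w_I,Aw_I)|\le|([A,\ga^{\mu\nu}]\pa_\nu w_I,\pa_\mu w_I)|+C\eta\|w_I\|_{H^1}^2\le C\eta\|w_I\|_{H^1}^2 .
\]
The last step is the commutator estimate $\|[A,\ga]\|_{L^2\to L^2}\le C\|\ga\|_{C^1}$ of Calder\'on and Coifman--Meyer \cite{cm}. To finish, take $\eta$ small, interpolate $H^{N+1/2}$ between $H^{N+1}$ and $L^2$, and rename $\delta$ and $K$.
\end{proof}

Write $|D\phi|_N=\sum_{|I|\le N}|DZ^I\phi|$, and let $\cE_N$, $\cI_N$ be the sums of $\cE[Z^I\phi]$, $\cI[Z^I\phi]$ over $|I|\le N$.

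\begin{prop}\label{top}
There are $\eta,\La,C>0$, depending on $N$, such that if $|\ga|+|\pa\ga|\le\eta$ on $[0,t]\times\R^3$, then every forward function $\phi$ satisfies $\cE_N(t)+\cI_N(t)\le C\cR$, where
\[
\cR=\int_0^t\!\!\int_{\R^3}\Big(f|D\phi|_N+(|\ga|+|\pa\ga|)|D\phi|_N^2\Big)+\int_0^t\!\!\int_{B_\La}\left(f^2+|\phi|^2\right).
\]
\end{prop}

\begin{proof}
We choose $R$, $T$, $\delta$, $\eta$ in this order. Put $R'=R+3c_*$ and $\La=R'+2+c_*(2T+4)$, with $T\ge R'$, so that $\La\sim T$. The constants $C_1,C_2,C_3$ below depend on $R$, but not on $T$. Define
\[
Y(\rho,t)=\int_0^t\!\!\int_{B_\rho}\sum_{j\le N+1}|\pa^j\phi|^2,\qquad J=\int_0^t\!\!\int_{R\le r\le\La}|L\pa^N\phi|^2,
\]
with $Y(\rho,t)=0$ for $t\le0$. By interpolation, the lower order terms obey
\begin{equation}\label{lot}
\int_0^t\!\!\int_{B_\La}\sum_{j\le N}|\pa^j\phi|^2\le\delta\,\cI_N(t)+C_{T,\delta}\cR .
\end{equation}

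\emph{The far region.} Let $\chi$ vanish on $B_{R/2}$ and equal $1$ outside $B_R$. Apply Lemma \ref{mult} to $\chi Z^I\phi$, $|I|\le N$, with $\Gamma=h+\ga$. This is allowed if $R$ is large and $\eta$ is small in terms of $T$. Since $Z$ commutes with $\Box$,
\[
(\Box+\Gamma^{\mu\nu}\pa_\mu\pa_\nu)Z^I\phi=f_I+O(\jb{r}^{-1-\si}|D\phi|_N).
\]
For $r\ge R$ we have $a\jb{r}^{-1-\si}\les R^{-\a/2}\jb{r}^{-1-\a}$, uniformly in $\La$. So we can fix $R\ge R_0$, independently of $\La$, such that all errors due to $h$ in $r\ge R$ are absorbed. The errors in $B_R$ are bounded by a multiple of $Y(R,t)$. Using \eqref{lot} to pass from $r^{-1}Lr$ to $L$, we obtain
\begin{equation}\label{far}
\int_{r\ge R}|D\phi(t)|_N^2+\cI_N(t)+\La^{\a/2-1}J\le C_1Y(R,t)+C_T\delta\,\cI_N(t)+C_{T,\delta}\cR .
\end{equation}

\emph{The last time interval.} Apply the local energy inequality for $P+\ga^{\mu\nu}\pa_\mu\pa_\nu$ to $\pa^I\phi$, $|I|\le N$, and average over starting times in $[t-3,t-2]$. If $t<3$, start at time $0$. This gives
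\begin{equation}\label{last}
\int_{B_R}|D\phi(t)|_N^2+Y(R,t)\le C_2Y(R',t-2)+C_2\cR .
\end{equation}

\emph{The near region.} Sum Lemma \ref{micro}, with radius $R'$, over those $t_0=t-2-jT$, $j\ge1$, for which $t_0\ge T+3$. Each point lies in at most seven of the sets $Q$. The part of $[0,t-2]$ which is not covered lies in $[0,2T+3]$, and the local energy inequality bounds its contribution by $C_T\cR$. With \eqref{lot} we get
\begin{equation}\label{near}
Y(R',t-2)\le\frac{C_3}{T}\big(\cI_N(t)+J\big)+C_T\delta\,\cI_N(t)+C_{T,\delta}\cR .
\end{equation}

Let $\mathcal X=\cE_N(t)+\cI_N(t)+\La^{\a/2-1}J$, which is finite. Combining \eqref{far}, \eqref{last} and \eqref{near},
\[
\mathcal X\le\big(C'T^{-\a/2}+C_T\delta\big)\mathcal X+C_{T,\delta}\cR ,
\]
where $C'$ does not depend on $T$. Choose $T$ large and then $\delta$ small.
\end{proof}

For $\ga=0$, the Cauchy--Schwarz inequality and Lemma \ref{zero} show that $\mathcal A2$ implies local energy decay of every order.

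\begin{cor}\label{all}
For every $N\ge1$ and every forward function $\phi$,
\[
\cE_N(t)+\cI_N(t)\les\int_0^t\!\!\int_{\R^3}\jb{r}^{1+\a}|P\phi|_N^2 .
\]
\end{cor}

\section{Pointwise Decay of the Solution}

In this section $\a\le s\le\si$. To a function $f$ we attach the sequence
\[
\{f\}_{k,s}(j)=\sup\left\{\jb{r}^{2+s}|f|_k:\ j\le u<j+1\right\},\qquad j\in\mathbb Z .
\]
Let $K_s(i)=\jb{i}^{-1-s}1_{\{i\ge0\}}$, and let $Wf$ be the forward solution of $-\Box w=f$. We begin with a convolution form of the weighted $L^\infty$ estimates in \cite{ky,kk}.

\begin{lem}\label{flat}
Let $w=Wf$ and $\kappa=\{f\}_{k+4,s}$. At points with $j\le u<j+1$,
\begin{align}
|w|_k+\jb{r}|\pa w|_k&\les(K_s*\kappa)(j),\label{flat1}\\
r|w|_k&\les\sum_{i\le j}\jb{j-i}^{-s}\kappa(i),\label{flat2}\\
|L(rZ^Iw)|&\les\sum_{i\le j}\big(r^{-1-s}+r^{-2}\jb{j-i}^{1-s}\big)\kappa(i),\qquad |I|\le k,\ r\ge1.\label{flat3}
\end{align}
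\end{lem}

\begin{proof}
Since $Z$ commutes with $W$, we may take $k=0$. Let $\mathcal P_z$ be the operator on $L^2(S^2)$ which averages over the circle $\{\om':\om\cdot\om'=z\}$. On spherical harmonics of degree $l$ it multiplies by the Legendre polynomial $P_l(z)$. On $[-1,1]$ we have $|P_l|\le1$ and $|P_l'|\le l(l+1)/2$. Thus $\mathcal P_z$ is bounded on $L^2(S^2)$, and $\pa_z\mathcal P_z$ is bounded from $H^2(S^2)$ to $L^2(S^2)$, uniformly in $z$. In polar coordinates, Kirchhoff's formula reads
\[
rw(u,v,\cdot)=\frac14\int_u^v\!\!\int_{-\infty}^ur'\,\mathcal P_zf(u',v',\cdot)\,du'dv',\qquad r'=\frac{v'-u'}2,\quad z=1-\frac{2(u-u')(v-v')}{(v-u)(v'-u')}.
\]
On the domain of integration, $r'\ge(u-u')/2$ and
\[
|\pa_uz|\le\frac1r+\frac1{r'},\qquad |\pa_vz|\le\min\Big(\frac1r,\frac{u-u'}{2r^2}\Big).
\]
Write $\|f\|$ for the $H^4(S^2)$ norm at $(u',v')$, so that $\|f\|\les\jb{r'}^{-2-s}\kappa(\lfloor u'\rfloor)$. With $\mathcal K=(K_s*\kappa)(j)$ we have
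\begin{gather*}
\sup_{v'\ge u}\int_{-\infty}^ur'\|f\|du'\les\mathcal K,\qquad \int_u^\infty\!\!\int_{-\infty}^u\|f\|du'dv'\les\mathcal K,\\
\int_u^\infty r'\|f\|dv'\les\jb{u-u'}^{-s}\kappa(\lfloor u'\rfloor)\qquad(u'\le u).
\end{gather*}
We estimate $w$ in $H^2(S^2)\subset L^\infty(S^2)$. The first bound gives $|w|+|\Om w|\les\mathcal K$, and the third gives \eqref{flat2}.

Now differentiate the formula in $u$ or $v$. The boundary terms at $v'=u$, $v'=v$ and the interior terms containing $1/r$ are controlled by the first bound. The term containing $1/r'$ is controlled by the second, and the boundary term at $u'=u$ by the third. Hence $|L(rw)|+|\Lb(rw)|\les\mathcal K$, which proves \eqref{flat1} for $r\ge1$. For $r\le1$, apply the bound for $|w|$ to $\pa w=W\pa f$; this bound needs only two angular derivatives.

Finally, $L=2\pa_v$. In the boundary term at $v'=v$ we have $r'\ge r$. In the interior term we use $|\pa_vz|\le(u-u')/(2r^2)$ and the third bound. This gives \eqref{flat3}.
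\end{proof}

Since $|Vw|_k\les\jb{r}^{-1-\si}|\pa w|_{k+1}$, it follows that
\begin{equation}\label{VW}
\{VWf\}_{k,\si}\les K_s*\{f\}_{k+5,s}.
\end{equation}
If $\phi$ is the forward solution of $P\phi=F$, we define $\cT F=-\Box\phi$. Thus
\begin{equation}\label{Teq}
\phi=W\cT F,\qquad \cT F=V\phi-F=VW\cT F-F .
\end{equation}
By Lemma \ref{flat}, it is enough to estimate $\cT F$.

Fix a smooth $\chi_0$ with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. For $M\ge1$ let $\chi_{c,M}=\chi_0((\tilde u-c)/M)$. Note that $u-1\le\tilde u\le u$ and $|Z^I\chi_{c,M}|\les M^{-1}$ for $|I|\ge1$. By causality, $\{\cT F\}_{k,s}(j)$ does not change if we multiply $F$ by $1-\chi_{j+C_*+2,1}$. We call this \emph{truncating} $F$ above $j$. The next lemma allows us to cut off the past as well.

\begin{lem}\label{comm}
Let $\chi=\chi_{c,M}$. Then $\chi\cT F=\cT F_\chi$, where $F_\chi$ is a forward function supported in $\{u\ge c\}$ and
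\[
\{F_\chi\}_{k,s}\les\{\chi F\}_{k,s}+K_{s,M}*\{\cT F\}_{k+5,s},\qquad K_{s,M}(i)=K_s(i)\min\Big(1,\frac{\jb{i}}{M}\Big).
\]
Moreover $\|K_{s,M}\|_{\ell^1}\les M^{-\a}$.
\end{lem}

\begin{proof}
Let $f=\cT F$. By \eqref{Teq},
\[
F_\chi:=PW(\chi f)=\chi F+VW(\chi f)-\chi VWf .
\]
This gives the identity and the support property. Fix a point with $j\le u<j+1$, and let $\bar\chi$ be the value of $\chi$ there. The last two terms equal $VW((\chi-\bar\chi)f)-(\chi-\bar\chi)VWf$. We have
\[
\{(\chi-\bar\chi)f\}_{k+5,s}(i)\les\min(1,\jb{j-i}/M)\{f\}_{k+5,s}(i),
\]
and $|\chi-\bar\chi|_k\les M^{-1}$ at the chosen point. Now apply \eqref{VW}. The $\ell^1$ bound holds because $s\ge\a$ and $\a<1$.
\end{proof}

\begin{prop}\label{wiener}
There is $\ell$, depending only on $\si$, such that for every $k$ and every forward function $F$ supported in $\{u\ge-R\}$,
\[
\sup_j\,\jb{j}^{1+s}\{\cT F\}_{k,s}(j)\les_R\sup_j\,\jb{j}^{1+s}\{F\}_{k+\ell,s}(j).
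\]
\end{prop}

\begin{proof}
The integer $\ell$ will increase finitely many times, always independently of $k$. We abbreviate $\{f\}_k=\{f\}_{k,\a}$. A superscript $\le\rho$ or $>\rho$ restricts the supremum to $r\le\rho$ or $r>\rho$.

The right side of Corollary \ref{all} is bounded by a multiple of $\|\{F\}_N\|_{\ell^2}^2$. We combine this with the Sobolev inequality
\begin{equation}\label{sob}
\jb{r}^2|w(t,x)|^2\les\int_{||y|-r|\le1}|w(t,y)|_3^2\,dy
\end{equation}
and with \eqref{Teq}. For $\rho\ge1$ we obtain
\begin{align}
\|\{\cT F\}_k\|_{\ell^\infty}&\les\|\{F\}_{k+4}\|_{\ell^2},\label{T1}\\
\|\{\cT F\}_k^{\le\rho}\|_{\ell^2}&\les\rho\,\|\{F\}_{k+5}\|_{\ell^2},\label{T2}\\
\{\cT F\}_k^{>\rho}&\les\{F\}_k+\rho^{-\a}K_\a*\{\cT F\}_{k+5}.\label{T3}
\end{align}
Here \eqref{T1} uses $\cE_{k+4}$. For \eqref{T2} we use $\cI_{k+5}$ and also the Sobolev inequality in $t$. Estimate \eqref{T3} is \eqref{VW} with $\si-\a=\a$.

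\medskip
\emph{Step 1. If $\{F\}_0$ is supported in an interval of $J\ge1$ integers, then}
\begin{equation}\label{step1}
\|\{\cT F\}_k\|_{\ell^\infty}\les J^{\a/4}\beta,\qquad\beta=\|\{F\}_{k+\ell}\|_{\ell^\infty}.
\end{equation}
Put $\kappa_k=\{\cT F\}_k$. For an integer $M\ge1$ define the translation invariant norm
\[
\|\kappa\|_{(M)}^2=\sup_{j}\frac1M\sum_{j\le i<j+M}|\kappa(i)|^2 .
\]
Given $j$, take $\chi=\chi_{j-M-2,M}$. Then $\cT F=\cT F_\chi$ on a neighborhood of $\{u\ge j\}$. After truncation above $j+M$, the function $F_\chi$ is supported in $O(M)$ strips. So \eqref{T2} and Lemma \ref{comm} give
\[
\|\{\cT F\}_k^{\le\rho}\|_{(M)}\les\rho\big(\beta+M^{-\a}\|\kappa_{k+10}\|_{(M)}\big).
\]
Add \eqref{T3} and choose $\rho=M^{\a/2}$:
\[
\|\kappa_k\|_{(M)}\les M\beta+M^{-\a^2/2}\|\kappa_{k+10}\|_{(M)} .
\]
Iterate this $d$ times, and bound the remaining norm by $J^{1/2}\beta$ using \eqref{T1}. If $\ell\ge10d+4$, we get
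\[
\|\kappa_k\|_{\ell^\infty}\le M^{1/2}\|\kappa_k\|_{(M)}\les\big(M^{3/2}+M^{1/2-d\a^2/2}J^{1/2}\big)\beta .
\]
Take $M=\lceil J^{\a/6}\rceil$, and $d$ large in terms of $\a$. This proves \eqref{step1}.

\medskip
\emph{Step 2. For every forward function $F$,}
\begin{equation}\label{step2}
\|\{\cT F\}_{k,s}\|_{\ell^\infty}\les\beta,\qquad\beta=\|\{F\}_{k+\ell,s}\|_{\ell^\infty}.
\end{equation}
By \eqref{VW} and \eqref{Teq}, $\{\cT F\}_{k,s}\les\{F\}_{k,s}+K_\a*\{\cT F\}_{k+5}$. So it suffices to treat $s=\a$. Fix $j$, put $\chi^{(d)}=\chi_{j-2^{d+1},2^d}$, and write
\[
F=\chi^{(2)}F+\sum_{d\ge2}F_d,\qquad F_d=(\chi^{(d+1)}-\chi^{(d)})F .
\]
The sum is finite. After truncation above $j$, the first term is supported in $O(1)$ strips, and \eqref{step1} applies to it.

The term $F_d$ is supported in $O(2^d)$ strips, so $\|\{\cT F_d\}_{k'}\|_{\ell^\infty}\les2^{d\a/4}\beta$ for $k'$ up to $k$ plus any fixed number, once $\ell$ is large enough. The cutoff $\chi=\chi^{(d-1)}$ satisfies $\chi F_d=0$, and $\chi=1$ near $\{u\ge j\}$. Lemma \ref{comm} gives
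\[
\|\{(F_d)_\chi\}_{k'-5}\|_{\ell^\infty}\les2^{-d\a}2^{d\a/4}\beta .
\]
After truncation above $j$, the function $(F_d)_\chi$ is supported in $O(2^d)$ strips. A second use of \eqref{step1} yields
\[
\{\cT F_d\}_k(j)=\{\cT(F_d)_\chi\}_k(j)\les2^{-d\a/2}\beta .
\]
Summing over $d$ proves \eqref{step2}.

\medskip
\emph{Step 3. Decay.} Let $\beta$ now be the right side of the proposition. Suppose that for some $0\le\nu\le1+s$ we know $\{\cT F\}_{k,s}(j)\les\jb{j}^{-\nu}\beta$, for all $k$ and with a fixed loss $\ell$. By Step 2 this is true for $\nu=0$. For $j\ge16$ take $\chi=\chi_{j/4,j/4}$. Then $\{F_\chi\}_{k,s}(i)$ vanishes for $i<j/4-1$. For the other $i$, we split the convolution in Lemma \ref{comm} at the index $j/8$ and find
\[
\{F_\chi\}_{k,s}(i)\les\Big(j^{-1-s}\sum_{-R-C_*-1\le i'\le j/8}\jb{i'}^{-\nu}+j^{-\nu-\a}\Big)\beta\les j^{-\min(\nu+\a/2,\,1+s)}\beta .
\]
Since $\{\cT F\}_{k,s}(j)=\{\cT F_\chi\}_{k,s}(j)$, Step 2 improves the exponent $\nu$ to $\min(\nu+\a/2,1+s)$, with a larger $\ell$. After finitely many repetitions we reach $\nu=1+s$.
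\end{proof}

Let $\bar\pa_\mu=\pa_\mu-\xi_\mu\pa_t$, and define
\[
\|\phi\|_{k,s,T}=\sup_{0\le t\le T,\ x}\Big(\jb{v}\jb{u}^s|\phi|_k+\jb{r}\jb{u}^{1+s}|\pa\phi|_k+\jb{r}\jb{v}\jb{u}^s|\bar\pa\phi|_k\Big).
\]

\begin{cor}\label{lin}
There is $\ell=\ell(\si)$ with the following property. Let $\phi$ be a smooth solution of $P\phi=F$ on $[0,T]\times\R^3$, $T\ge2$, with data supported in $B_R$ and with $F$ supported in $\{u\ge-R\}$. Then for $\a\le s\le\si$ and every $k$,
\[
\|\phi\|_{k,s,T}\les_R\|(\phi,\pa_t\phi)(0)\|_{C^{k+\ell}}+\sup_{0\le t\le T,\ x}\jb{r}^{2+s}\jb{u}^{1+s}|F|_{k+\ell}.
\]
\end{cor}

\begin{proof}
Normalize the right side to be $1$. On $[0,1]$ the estimate follows from the energy inequality. Multiplying $\phi$ by a cutoff in $t$, we may therefore assume that it is a forward function. Extend $F$ to $t>T$ by Seeley's reflection operator \cite{seeley} in the variable $t$, using only values from $[T-1,T]$, so that it vanishes for $t\ge T+1$. This preserves the weighted bounds up to a constant, and it does not change $\phi$ for $t\le T$.

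By Proposition \ref{wiener}, $\phi=Wf$ with $\{f\}_{k+5,s}(j)\les\jb{j}^{-1-s}$. Then \eqref{flat1} and \eqref{flat2} give
\[
|\phi|_{k+1}+\jb{r}|\pa\phi|_{k+1}\les\jb{u}^{-1-s},\qquad r|\phi|_{k+1}\les\jb{u}^{-s}.
\]
This bounds the first two terms of the norm, and also the third when $r\le\jb{u}$. When $r\ge\jb{u}$ we have $\jb{v}\sim r$, and \eqref{flat3} gives
\[
r|\bar\pa\phi|_k\les\sum_{|I|\le k}|L(rZ^I\phi)|+|\phi|_{k+1}\les r^{-1-s}+r^{-2}\jb{u}^{1-s}+r^{-1}\jb{u}^{-s}\les r^{-1}\jb{u}^{-s}.\qedhere
\]
\end{proof}

\section{Bootstrap Argument}

We multiply \eqref{EQ} by $\sqrt{-\det g}\in S^0$, which preserves \eqref{taylor} and \eqref{null}. Keeping the same letters, the equation becomes
\[
P\phi=\cN:=F-\ga^{\mu\nu}\pa_\mu\pa_\nu\phi .
\]
Constants may now depend also on $F$, $\ga$, $\phi_0$, $\phi_1$. For small $\ep$, the local theory \cite{hor} gives a smooth solution on $[0,2]$, of size $O(\ep)$ in any fixed $C^k$ norm. It extends as long as $|\phi|_2$ remains small. Since $|\cN|\les|\phi|+|\pa\phi|$ for such a solution, finite speed of propagation for $P$ shows that $\phi$ is supported in $\{u\ge-C\}$. On this set $\jb{t}\sim\jb{v}\les\jb{r}\jb{u}$.

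From now on $s=3\si/4$, and $\ell$ is the integer of Corollary \ref{lin}.

\begin{lem}\label{nullest}
Suppose that at some point $|\phi|_{k+2}\le1$, and that the expression under the supremum in $\|\phi\|_{k+2,s,T}$ is at most $\beta$ there. Then at this point
\[
|\cN|_k\les(\beta^2+\beta^3)\jb{r}^{-2-\si}\jb{u}^{-1-\si}.
\]
\end{lem}

\begin{proof}
Insert $\pa_\mu=\bar\pa_\mu+\xi_\mu\pa_t$ in the quadratic terms. Use \eqref{null}, and note that $\xi_\mu\in S^0$ and $\pa\xi_\mu\in S^{-1}$. This gives
\begin{align*}
|\cN|_k&\les|\bar\pa\phi|_{k+1}|\pa\phi|_{k+1}+\jb{r}^{-\si}|\pa\phi|_{k+1}^2+|\phi|_{k+2}^3\\
&\les\beta^2\jb{r}^{-2}\jb{v}^{-1}\jb{u}^{-1-2s}+\beta^2\jb{r}^{-2-\si}\jb{u}^{-2-2s}+\beta^3\jb{v}^{-3}\jb{u}^{-3s}.
\end{align*}
Since $\si\le1$, we have $\jb{v}^{-1}\le\jb{r}^{-\si}$ and $\jb{v}^{-3}\le\jb{r}^{-2-\si}\jb{u}^{-1+\si}$. It remains to note that $2s\ge\si$ and $3s\ge2\si$.
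\end{proof}

\begin{prop}\label{boot}
Let $k_0\ge5+48(\ell+2)/\si$. There is $\delta_0>0$ such that if $\phi$ is a solution on $[0,T]$, $T\ge2$, and
\[
\|\phi\|_{k_0,s,T}\le\delta,\qquad\ep\le\delta\le\delta_0,
\]
then $|\cN|_{k_0+\ell}\les\delta^2\jb{r}^{-2-s}\jb{u}^{-1-s}$ for $t\le T$.
\end{prop}

\begin{proof}
Let $N=2k_0-1$. We apply Proposition \ref{top} to the components of $\theta(t)\phi$, where $\theta$ vanishes near $0$ and equals $1$ for $t\ge1$, with $\ga^{\mu\nu}$ evaluated on the solution. The assumption gives
\[
|\phi|_{k_0}+|\pa\phi|_{k_0}+|\ga|+|\pa\ga|\les\delta\jb{v}^{-1}.
\]
For $t\le1$, the function $f$ of \eqref{deff} is $O(\ep)$ and compactly supported. For $t\ge1$,
\[
f_I=Z^IF-[Z^I,\ga^{\mu\nu}\pa_\mu\pa_\nu]\phi .
\]
By \eqref{taylor}, this is a sum of products, with bounded coefficients, of factors $Z^{I_i}\phi$ or $\pa Z^{I_i}\phi$, where $|I_i|\le N$ and $\sum|I_i|\le N+1$. So all factors but one have $|I_i|\le k_0$. Each product has either two factors, both of the second kind, or at least three factors. Therefore
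\[
f\les\big(\delta\jb{v}^{-1}+\delta^2\jb{v}^{-2}\jb{r}\big)|D\phi|_N\les\delta\jb{t}^{-1}|D\phi|_N .
\]
Also $\int_0^T\int_{B_\La}|\phi|^2\les\delta^2$. Proposition \ref{top} now yields
\[
\cE_N(t)\le C\delta^2+C\delta\int_0^t\jb{t'}^{-1}\cE_N(t')\,dt' .
\]
For small $\delta_0$, Gronwall's inequality gives $\cE_N(t)\les\delta^2\jb{t}$. By \eqref{sob}, and by the local theory for $t\le1$, we get $|\phi|_{N-3}\les\delta\jb{t}^{1/2}$.

Let $w$ be one of $\phi$, $\pa\phi$, $\bar\pa\phi$, and let $\varpi\les\jb{t}^3$ be its weight in the norm. Then
\[
\varpi|w|_{k_0}\le\delta,\qquad\varpi|w|_{2k_0-5}\les\delta\jb{t}^4 .
\]
Consider the sets where $t$ and $r$ range over unit intervals and $\om$ over $S^2$. On each of them $\varpi$ is comparable to a constant. The norms $\sup|w|_j$ are uniformly equivalent to the $C^j$ norms in $(t,r,\om)$, or in $(t,x)$ near the axis. Interpolation between $C^j$ norms gives
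\[
\varpi|w|_{k_0+\ell+2}\les\delta\jb{t}^{4\vartheta},\qquad\vartheta=\frac{\ell+2}{k_0-5}\le\frac{\si}{48}.
\]
In particular $|\phi|_{k_0+\ell+2}\le1$. By Lemma \ref{nullest},
\[
|\cN|_{k_0+\ell}\les\delta^2\jb{t}^{\si/4}\jb{r}^{-2-\si}\jb{u}^{-1-\si}\les\delta^2\jb{r}^{-2-s}\jb{u}^{-1-s}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{main}}

Take $k_0$ as in Proposition \ref{boot}, with $k_0\ge k+\ell+3$. By Corollary \ref{lin} and Proposition \ref{boot}, there is $C_0\ge1$, independent of $T$, such that $\|\phi\|_{k_0,s,2}\le C_0\ep$ and
\[
\|\phi\|_{k_0,s,T}\le\delta\quad\Longrightarrow\quad\|\phi\|_{k_0,s,T}\le C_0(\ep+\delta^2)
\]
whenever $\ep\le\delta\le\delta_0$. Take $\delta=3C_0\ep$. For small $\ep$ the right side is at most $2C_0\ep$. The norm is continuous in $T$, so the solution is global and $\|\phi\|_{k_0,s,\infty}\le2C_0\ep$. Uniqueness is part of the local theory.

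Lemma \ref{nullest} now gives $|\cN|_{k_0-2}\les\ep^2\jb{r}^{-2-\si}\jb{u}^{-1-\si}$. We apply Corollary \ref{lin} once more, with exponent $\si$, and obtain
\begin{equation}\label{final}
\|\phi\|_{k+1,\si,\infty}\les\ep .
\end{equation}
This contains (2). On $\{u=\tau-R,\ r\ge R\}$ it gives, for $|I|\le k$,
\[
r|LZ^I\phi|+r|\nabb Z^I\phi|\les r|\bar\pa\phi|_k+|\phi|_{k+1}\les\ep\jb{v}^{-1}\jb{\tau}^{-\si}.
\]
Hence $E[Z^I\phi](\tau)\les\ep^2\jb{\tau}^{-2-2\si}+\ep^2\jb{\tau}^{-2\si}\int_\tau^\infty\jb{v}^{-2}dv$, which is (1). \qed

\subsection{Proof of Theorem \ref{sharp}}

Let $w$ be a radial solution of $-\Box w=f$ with zero data, where $f$ is supported in $\{|u|\le1\}$. Integrating $\Lb L(rw)=rf$, we find for $u\ge1$
\[
L(rw)=U(v):=\frac12\int_{-1}^1(rf)(u',v)\,du',\qquad rw=\frac12\int_u^vU(v')\,dv' .
\]
Suppose that $U$ is integrable. Then for large $t$, $u$, $\tau$,
\begin{equation}\label{lower}
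w(t,0)=U(t),\qquad2r\pa_tw=U(v)-U(u),\qquad E[w](\tau)\gtrsim\int_{\tau+R}^\infty U(v)^2dv .
\end{equation}
The last bound follows from $|L(rw)|^2=r^2|Lw|^2+L(rw^2)$.

Fix a nonzero even function $\psi\ge0$ in $C_0^\infty((-1,1))$. The free wave $\phi^{(0)}=(\psi(u)-\psi(v))/r$ is smooth and, for $t\ge0$, supported in $\{|u|\le1\}$.

\medskip
(a) Let $\varrho=\jb{r}^{-1-\si}\cos t$ and
\[
P_\delta=\Box-\delta\,\pa_t\varrho\,\pa_t=\pa_\mu G^{\mu\nu}\pa_\nu .
\]
This is $\sqrt{-\det g}\,\Box_g$ for the time periodic metric $g^{\mu\nu}=G^{\mu\nu}/\sqrt{-\det G}$. For small $\delta$ it satisfies $\mathcal A1$ and, by Lemma \ref{mult}, $\mathcal A2$, with constants independent of $\delta$. The solution of $P_\delta\phi=0$ with the same data as $\phi^{(0)}$ is $\phi=\phi^{(0)}+\delta w+\delta^2w_2$, where $w$ and $w_2$ have zero data and
\[
\Box w=\pa_t(\varrho\,\pa_t\phi^{(0)}),\qquad P_\delta w_2=\pa_t(\varrho\,\pa_tw).
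\]
Corollary \ref{lin}, applied first to $\Box$ and then to $P_\delta$, gives $\|w_2\|_{1,\si,\infty}\les1$ uniformly in $\delta$. For $w$ we compute, using $\pa_t=\pa_u+\pa_v$,
\[
U(v)=-\frac12\frac{d}{dv}\int\Big\langle\frac{v-u'}2\Big\rangle^{-1-\si}\cos\Big(\frac{u'+v}2\Big)\psi'(u')\,du'=-c\,v^{-1-\si}\cos\frac v2+O(v^{-2-\si}),
\]
where $c=2^{\si-2}\int\psi(u')\cos(u'/2)\,du'>0$.

By \eqref{lower}, for large $t\in2\pi\mathbb N$ we have $|w(t,0)|\gtrsim t^{-1-\si}$. For large $u\in2\pi\mathbb N$ and $v=3u$ we have $r|\pa_tw|\gtrsim u^{-1-\si}$. For all large $\tau$ we have $E[w](\tau)\gtrsim\tau^{-1-2\si}$. The function $\phi^{(0)}$ vanishes in these regions, and $w_2$ obeys the matching upper bounds. So for a small fixed $\delta$, the three lower bounds hold for $\phi$ as well.

\medskip
(b) Let $\phi$ solve $\Box\phi=-\phi^3$ with the data of $\ep\phi^{(0)}$. Let $w$ solve $-\Box w=(\phi^{(0)})^3$ with zero data. We use \eqref{final} with $\si=1$ and $k$ large. Two applications of Corollary \ref{lin} give
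\[
\|\phi-\ep\phi^{(0)}\|_{\ell+1,1,\infty}\les\ep^3,\qquad\|\phi-\ep\phi^{(0)}-\ep^3w\|_{1,1,\infty}\les\ep^5 .
\]
Here $U(v)=2v^{-2}\int\psi^3+O(v^{-3})$. For small $\ep$, the argument of (a) gives
\[
|\phi(t,0)|\gtrsim\ep^3t^{-2},\qquad r|\pa_t\phi|\gtrsim\ep^3u^{-2}\ \text{ on }\{v=3u\},\qquad E[\phi](\tau)\gtrsim\ep^6\tau^{-3}
\]
for large $t$, $u$, $\tau$. \qed

\end{document}
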